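\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\NP}{\textsf{NP}}
\newcommand{\FPT}{\textsf{FPT}}
\newcommand{\Wtwo}{\textsf{W[2]}}
\newcommand{\DIS}{\textsc{Distance Identifying Set}}
\newcommand{\HS}{\textsc{Hitting Set}}
\newcommand{\SAT}{\textsc{3-SAT}}
\newcommand{\Set}{\mathcal{S}}
\newcommand{\ov}{\bar{v}}
\newcommand{\Oh}{\mathcal{O}}

\title{On a short proof of the lower bounds for the \DIS{} meta-problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \DIS{} meta-problem of Barbero, Isenmann and Thiebaut is a common framework for identifying codes, locating-dominating sets and resolving sets. These authors proved lower bounds for its \emph{$1$-layered} problems, and for those of its \emph{local} problems that possess a suitable gadget. We give a short proof of all these bounds, which also removes the gadget hypothesis:
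\begin{itemize}
 \item every local problem is \NP-hard on bipartite planar graphs, and every $1$-layered problem is \NP-hard on bipartite apex graphs;
 \item the reductions from \SAT{} produce quadratically many vertices in these classes and linearly many in bipartite graphs, so ETH excludes running times $2^{o(\sqrt n)}$ and $2^{o(n)}$, respectively;
 \item on bipartite graphs, running time $2^{\Oh(k)}n^{\Oh(1)}$ for solution size $k$ would imply $\FPT=\Wtwo$.
\end{itemize}
The main observation is that a cycle of length $2r+2$, with a pendant path of length $r$ at each vertex, serves all $r$-local problems at once.
\end{abstract}

\section{Introduction and Related Works}

In an identification problem, one looks for a small dominating set of a graph whose members tell all vertices apart. The problems differ in when a chosen vertex $w$ tells $x$ from $y$:
\begin{itemize}
 \item for \emph{$r$-identifying codes} ($r$-IC, see \cite{KCL}), when exactly one of $x,y$ is within distance $r$ of $w$;
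 \item for \emph{$r$-locating-dominating sets} ($r$-LD, see \cite{Slater87}), in the same case and also when $w\in\{x,y\}$;
 \item for \textsc{Metric Dimension} (MD, see \cite{HM,Slater75}), when $d(w,x)\ne d(w,y)$. The variant $r$-MD also requires one of these distances to be at most $r$.
\end{itemize}

\subparagraph*{Known results.}
Charon, Hudry and Lobstein \cite{CHL03} showed that $r$-IC and $r$-LD are \NP-hard for every $r$, and Auger et al.\ \cite{ACHL} treated $r$-IC on subcubic planar graphs. Hartung and Nichterlein \cite{HN} proved that MD is \Wtwo-hard and asked for a $2^{o(n)}$ lower bound under the Exponential Time Hypothesis (ETH).

Barbero, Isenmann and Thiebaut \cite{BIT} answered this question as part of a theorem on two axiomatic families, the local and the $1$-layered problems. Their proof builds three graphs from a \HS{} instance, each around an abstract gadget subject to four or five axioms. It establishes four equivalences, and then checks the axioms for three concrete gadgets. For $1$-LD, the parameterized bound was later raised to $2^{o(k^2)}n^{\Oh(1)}$ under ETH \cite{CFMT}. We know of no other proof of the general theorem.

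Preprints of October 2026 refute ETH; see the account of the MIT Hardness Group \cite{MIT}, who propose to replace it by the Satisfiability Hypothesis (SH) of Stearns and Hunt \cite{SH}. We make no use of the refutation. We prove the reductions themselves, which give both the original implications and their counterparts under SH.

\subparagraph*{Our contributions.}
We reprove the lower bounds of \cite{BIT} with one explicit graph and one computation of the optimum for each family (Figure~\ref{fig:summary}). No abstract gadget is needed. Three things shorten the argument.

First, in the local case, the auxiliary vertices of a solution are forced by domination alone, so the forcing does not depend on the problem. Second, these vertices form cycles, on which balls of radius $r$ cut out arcs. An arc reveals its centre and its radius, and this one remark identifies the vertices of the graph without a case analysis. Third, each graph is defined from an arbitrary \emph{labelling} of the instance. The planar and the parameterized reductions then differ only in the labelling and share their correctness proof.

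The result covers \emph{every} local problem. The question asked in \cite{BIT}, whether a general local gadget exists, therefore no longer affects the lower bounds.

\begin{figure}[ht]
\centering
\begin{tabular}{l||c|c}
 & $r$-local problems & $1$-layered problems\\ \hline
graph & $G_r$ & $G^*$\\
optimum & $\tau+(2r+2)|T|$ & $\tau+2|T|$\\ \hline
private labels, planar instance & bipartite planar & bipartite apex\\ \hline
binary labels & \multicolumn{2}{c}{bipartite, with $|T|$ logarithmic}
\end{tabular}
\caption{The two reductions. Here $\tau$ is the optimum of the \HS{} instance and $T$ is the set of tags from which the labels are made.}
\label{fig:summary}
\end{figure}

Several ingredients are borrowed. From \cite{BIT} we keep the encoding of a set by two vertices that its elements must separate, the apex, the forcing by twins in the $1$-layered case, and the binary encoding. In particular, $G^*$ is a pared-down version of the graphs used there for that case. Gutin et al.\ \cite{GRRW} used similar devices to reduce \HS{} to MD, and binary encodings are now standard for such problems \cite{CFMT,FGK}. Attaching a pendant path to every vertex is the classical corona construction of domination theory. For extremal constructions of identifying codes in a similar spirit, see \cite{CHL07,FL}. What we contribute is the use of the corona of a cycle as a forcing device that is exact for all local problems, and the resulting proof.

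\medskip
Section~\ref{sec:def} gives the definitions and the main theorem. Section~\ref{sec:graphs} builds the two graphs and computes their optima. Section~\ref{sec:labels} chooses the labellings and concludes the proof.

\section{The Meta-Problem and the Main Theorem}\label{sec:def}

\subsection{Preliminaries}

\subparagraph*{Notations.}
Graphs are finite, simple and undirected. The distance $d(x,y)$ counts the edges of a shortest path, $N(x)$ is the set of neighbors of $x$, and $N_r[x]=\{y: d(x,y)\le r\}$ for an integer $r$. We let $N_\infty[x]$ be the component of $x$. A set of vertices is \emph{$r$-dominating} if it meets $N_r[x]$ for every vertex $x$.

\subparagraph*{The \HS{} problem.}
An instance consists of a finite set $\Omega$ and a non-empty family $\Set$ of non-empty subsets of $\Omega$. A \emph{hitting set} is a subset of $\Omega$ that meets every $S\in\Set$. We write $\tau$ for the minimum size of a hitting set, and $h=|\Omega|+|\Set|$. The decision problem asks whether $\tau\le k$. The \emph{incidence graph} has vertex set $\Omega\cup\{v_S:S\in\Set\}$ and an edge $uv_S$ whenever $u\in S$. The instance is \emph{planar} if this graph is.

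The \emph{size} $s$ of a \SAT{} formula is its number of variables plus its number of clauses. We start from the following textbook facts.

\begin{theorem}[classical]\label{thm:hs}
\leavevmode
\begin{enumerate}
 \item[(a)] \SAT{} reduces in polynomial time to planar instances of \HS{} with $h=\Oh(s^2)$.
 \item[(b)] \SAT{} reduces in polynomial time to instances of \HS{} with $h=\Oh(s)$.
 \item[(c)] \HS{} parameterized by $k$ is \Wtwo-hard.
\end{enumerate}
\end{theorem}

Items (a) and (b) are the usual reductions to \textsc{Planar Vertex Cover} \cite{Lichtenstein} and \textsc{Vertex Cover} \cite{GJ}; see also \cite[Chapter~14]{Cygan}. Indeed, a vertex cover is a hitting set of the edges, and the incidence graph is then a subdivision of the input graph. For (c), see \cite{DF}.

We also recall that ETH excludes running time $2^{o(s)}$ for \SAT{} \cite{IPZ}, and that SH excludes $2^{\Oh(s^{1-\varepsilon})}$ for every $\varepsilon>0$ \cite[Lemma~2.1]{MIT}.

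Both of our reductions end with the same count.

\begin{lemma}\label{lem:count}
Let the sets $\Omega$, $A_1,\dots,A_q$ and $B_S$ $(S\in\Set)$ be pairwise disjoint. If a set $D$ meets every $A_i$ and every $S\cup B_S$, then $|D|\ge\tau+q$.
\end{lemma}
\begin{proof}
Take $D\cap\Omega$, and add one element of $S$ for each $S$ such that $D$ meets $B_S$. This is a hitting set of size at most $|D|-q$.
\end{proof}

\subsection{The \DIS{} meta-problem}

The following notions are those of \cite{BIT}.

\begin{definition}[distance identifying function]
A \emph{distance identifying function} $f$ specifies, for every graph, every vertex $w$ and every unordered pair of distinct vertices $x,y$, whether $w$ \emph{distinguishes} $x$ and $y$. It must satisfy:
\begin{itemize}
 \item[$(\alpha)$] if $d(w,x)=d(w,y)$, then $w$ does not distinguish $x$ and $y$.
\end{itemize}
For a positive integer $r$, the function is \emph{$r$-local} if in addition:
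\begin{itemize}
 \item[$(\beta_1)$] if exactly one of $x,y$ lies in $N_r[w]$, then $w$ distinguishes them;
 \item[$(\beta_2)$] if neither lies in $N_r[w]$, then $w$ does not distinguish them.
\end{itemize}
A distance identifying function is \emph{$1$-layered} if:
\begin{itemize}
 \item[$(\gamma)$] $w$ distinguishes $x$ and $y$ whenever $d(w,x)\neq d(w,y)$ and one of these distances is at most~$1$.
\end{itemize}
\end{definition}

\begin{definition}[distance identifying set]
Let $r$ be a positive integer or $\infty$. An \emph{$(f,r)$-distance identifying set} of a graph is an $r$-dominating set $D$ such that any two distinct vertices are distinguished by a member of $D$.
\end{definition}

For fixed $f$ and $r$, the problem $(f,r)$-DIS asks whether a given $n$-vertex graph has such a set of size at most a given $k$. Lower bounds for it also apply to finding a minimum set. The problem is \emph{local} if $r$ is finite and $f$ is $r$-local, as are $r$-IC, $r$-LD and $r$-MD. It is \emph{$1$-layered} if $f$ is, whatever the value of $r$; examples are $1$-LD, $r$-MD and MD.

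\subsection{Statement of the Lower Bounds}

A graph is \emph{apex} if the deletion of some vertex makes it planar.

\begin{theorem}\label{thm:main}
Let $\Pi$ be a local problem and $\mathcal G$ the class of bipartite planar graphs, or let $\Pi$ be a $1$-layered problem and $\mathcal G$ the class of bipartite apex graphs. Let $\varepsilon>0$.
\begin{enumerate}
 \item[(a)] \SAT{} reduces in polynomial time to $\Pi$ on graphs of $\mathcal G$ with $\Oh(s^2)$ vertices. Hence, on $\mathcal G$, the problem $\Pi$ is \NP-hard, has no $2^{o(\sqrt n)}$-time algorithm under ETH, and has no $2^{\Oh(n^{1/2-\varepsilon})}$-time algorithm under SH.
 \item[(b)] \SAT{} reduces in polynomial time to $\Pi$ on bipartite graphs with $\Oh(s)$ vertices. Hence, on bipartite graphs, $\Pi$ has no $2^{o(n)}$-time algorithm under ETH, and no $2^{\Oh(n^{1-\varepsilon})}$-time algorithm under SH.
 \item[(c)] On bipartite graphs, $\Pi$ has no $2^{\Oh(k)}n^{\Oh(1)}$-time algorithm unless $\FPT=\Wtwo$.
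\end{enumerate}
\end{theorem}

This contains the four main statements of \cite{BIT}, namely Theorems 4 to 7 of the arXiv version, and their corollary on MD.\footnote{Theorems 4 to 6 are printed there with $2^{\Oh(\sqrt n)}$. The bound announced in the abstract of \cite{BIT} and derived in its proofs is $2^{o(\sqrt n)}$.} The proof is completed in Section~\ref{sec:labels}.

\section{The Two Graphs of the Reductions}\label{sec:graphs}

Fix an instance $(\Omega,\Set)$. Let $J$ be its incidence graph together with a new isolated vertex $\ov_S$ for each $S\in\Set$.

\begin{definition}[labelling]
A \emph{labelling} consists of a finite set $T$ of \emph{tags}, partitioned into $T_\Omega$ and $T_\Set$, and of a label $\lambda(z)\subseteq T$ for each vertex $z$ of $J$, such that:
\begin{itemize}
 \item $\lambda(u)\subseteq T_\Omega$ for $u\in\Omega$, and $\lambda(v_S)=\lambda(\ov_S)\subseteq T_\Set$ for $S\in\Set$;
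 \item every label contains at least two tags;
 \item apart from the pairs $v_S,\ov_S$, no two vertices have the same label.
\end{itemize}
\end{definition}

Throughout this section the labelling is arbitrary.

\subsection{The Graph for Local Problems}

\begin{definition}[the graph $G_r$]
Let $r$ be a positive integer. Starting from $J$:
\begin{itemize}
 \item add $|T|$ disjoint cycles of length $2r+2$, one for each tag $t$, and identify $t$ with one vertex of its cycle. Let $F$ be the set of all vertices of these cycles;
 \item for each $c\in F$, add a vertex $\hat c$ and set $\lambda(\hat c)=\{c\}$. The vertices $\hat c$ and the vertices of $J$ are called \emph{tips};
 \item for each tip $z$, add $r-1$ vertices forming with $z=z^r$ a path $z^1z^2\cdots z^r$, and join $z^1$ to every vertex of $\lambda(z)$. The set $L(z)=\{z^1,\dots,z^r\}$ is the \emph{leg} of $z$.
\end{itemize}
\end{definition}

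Thus $F$ and the legs partition the vertices of $G_r$; see Figure~\ref{fig:local}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[wv/.style={circle,draw,inner sep=1.6pt},
                    bv/.style={circle,draw,fill,inner sep=1.6pt}]
 \foreach \i in {1,...,6}{
   \node[bv] (c\i) at (0.6*\i,0) {};
   \node[wv] (m\i) at (0.6*\i,1) {};
   \node[wv] (e\i) at (0.6*\i,2) {};
   \draw (c\i)--(m\i)--(e\i);
 }
 \draw (c1)--(c2)--(c3)--(c4)--(c5)--(c6);
 \draw (c1) to[bend right=25] (c6);
 \node at (0.3,0) {$c$};
 \node at (0.3,2) {$\hat c$};
 \node at (3.7,-0.35) {$t_1$};
 \node[bv,label=below:$t_2$] (t2) at (5.4,0) {};
 \node[bv,label=below:$t_3$] (t3) at (6.8,0) {};
 \node[bv,label=below:$t_4$] (t4) at (8.3,0) {};
 \node[wv,label=right:$u^1$] (u1) at (4.5,1) {};
 \node[wv,label=above:$u$] (u2) at (4.5,2) {};
 \node[wv,label=left:$v_S^1$] (s1) at (6.8,1) {};
 \node[wv,label=above:$v_S$] (s2) at (6.8,2) {};
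 \node[wv,label=right:$\ov_S^1$] (o1) at (8.3,1) {};
 \node[wv,label=above:$\ov_S$] (o2) at (8.3,2) {};
 \draw (c6)--(u1)--(t2);
 \draw (u1)--(u2)--(s2)--(s1);
 \draw (s1)--(t3)--(o1)--(t4)--(s1);
 \draw (o1)--(o2);
\end{tikzpicture}
\caption{Part of $G_2$, with $u\in S$, $\lambda(u)=\{t_1,t_2\}$ and $\lambda(v_S)=\{t_3,t_4\}$. Vertices of $F$ are black. The cycle and its pendant paths are drawn for $t_1$ only.}
\label{fig:local}
\end{figure}

\begin{proposition}\label{prop:local}
For fixed $r$, the graph $G_r$ is bipartite and has $\Oh(h+|T|)$ vertices.
\end{proposition}
\begin{proof}
There are at most $|F|+r(|F|+2h)$ vertices, and $|F|=(2r+2)|T|$. Color $\Omega$ with one color and the rest of $J$ with the other, and extend the coloring properly along their legs. All vertices $u^1$ get one color and all vertices $v_S^1,\ov_S^1$ get the other, so the coloring extends to $T_\Omega$ and $T_\Set$. What remains is, for each tag, an even cycle with pendant paths, attached at this tag only.
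\end{proof}

The \emph{address} of a vertex $x$ is the pair formed by its distance to $F$ and the set of vertices of $F$ nearest to $x$.

\begin{lemma}[Address Lemma]\label{lem:address}
A vertex $c\in F$ has address $(0,\{c\})$, and a vertex $z^i$ has address $(i,\lambda(z))$. Moreover, the set $N_r[x]\cap F$ determines the address of $x$.
\end{lemma}
\begin{proof}
Put $F$ at level $0$ and each $z^i$ at level $i$. The edges of the cycles and of $J$ stay within a level, and the other edges join consecutive levels. A path from $z^i$ to $F$ therefore has length at least $i$, with equality exactly when it descends $L(z)$ and stops in $\lambda(z)$. This proves the first claim.

Let $Z$ be one of the $|T|$ cycles, and suppose that it meets $N_r[x]$. If we delete the edges of $Z$, its vertices fall into distinct components, since each of them except the tag keeps only a pendant path. So all paths from $x$ to $Z$ enter $Z$ at the same vertex $c$, and no path leaves $Z$ and returns to it. Hence $N_r[x]\cap Z$ is the arc with centre $c$ and radius $r-d(x,c)$. This arc has at most $2r+1$ vertices, so it is not the whole cycle, and it determines both $c$ and $d(x,c)$. As $d(x,F)\le r$, we obtain the address of $x$ by keeping, over all such cycles, the centres $c$ with $d(x,c)$ minimum.
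\end{proof}

\begin{theorem}\label{thm:local}
For every $r$-local distance identifying function $f$, the minimum size of an $(f,r)$-distance identifying set of $G_r$ is $\tau+|F|=\tau+(2r+2)|T|$.
\end{theorem}
\begin{proof}
Let $P$ be a hitting set. We show that $F\cup P$ is a solution. By Lemma~\ref{lem:address} and $(\beta_1)$, the set $F$ is $r$-dominating and distinguishes any two vertices with different addresses. The labels of the tips $\hat c$ are distinct singletons, and the other labels have at least two tags. So the only pairs with a common address are the pairs $v_S^i,\ov_S^i$. For such a pair, take $u\in P\cap S$. Then $d(u,v_S^i)\le 1+r-i\le r$. A path from $u$ to $\ov_S^i$ must pass through $F$, because $\ov_S$ is isolated in $J$, and so has length at least $r+i>r$. By $(\beta_1)$, $u$ distinguishes the pair.

Conversely, let $D$ be a solution. Being $r$-dominating, it meets each of the $|F|$ disjoint sets $N_r[\hat c]=L(\hat c)\cup\{c\}$. Given $S\in\Set$, let $w\in D$ distinguish $v_S^1$ and $\ov_S^1$. By $(\alpha)$, one of these two vertices, say $x$, is strictly closer to $w$ than the other. By $(\beta_2)$, $d(x,w)\le r$. A shortest path from $x$ to $w$ cannot begin with a step into $\lambda(v_S)$, whose vertices are adjacent to both $v_S^1$ and $\ov_S^1$. It thus climbs the leg of $x$. Reaching the tip takes $r-1$ steps, and one more step can only lead to an element of $S$. Hence $w\in S\cup B_S$, where $B_S=L(v_S)\cup L(\ov_S)$. Lemma~\ref{lem:count} gives $|D|\ge\tau+|F|$.
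\end{proof}

\subsection{The Graph for $1$-Layered Problems}

Now $r$ may be infinite and $(\beta_2)$ may fail. Twins take over the role of domination, and an apex takes over that of $(\beta_2)$.

\begin{definition}[the graph $G^*$]
Starting from $J$:
\begin{itemize}
 \item for each tag $t$, add a cycle $a_tb_ta'_tb'_t$ on four new vertices;
 \item join each vertex $z$ of $J$ to $a_t$ and $a'_t$ for every $t\in\lambda(z)$;
 \item add a vertex $p$ whose neighborhood is
 \[X=\{v_S,\ov_S:S\in\Set\}\cup\{a_t,a'_t:t\in T_\Omega\}\cup\{b_t,b'_t:t\in T_\Set\}.\]
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:layered}
The graph $G^*$ is bipartite and has $\Oh(h+|T|)$ vertices. For $x\in X$ and $w\ne x$, the distance $d(w,x)$ is $1$ if $w\in N(x)$, is $2$ if $w\in X$, and is $3$ otherwise.
\end{proposition}
\begin{proof}
There are at most $2h+4|T|+1$ vertices, and every edge has exactly one end in $X$. Any two vertices of $X$ have the common neighbor $p$, and every vertex outside $X$ has a neighbor in $X$. The distances follow by parity.
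\end{proof}

\begin{theorem}\label{thm:layered}
For every $1$-layered distance identifying function $f$ and every $r$, finite or not, the minimum size of an $(f,r)$-distance identifying set of $G^*$ is $\tau+2|T|$.
\end{theorem}
\begin{proof}
Let $P$ be a hitting set and let $C=\{a_t,b_t:t\in T\}$. By $(\gamma)$, a vertex distinguishes itself from every other vertex, and its neighbors from its non-neighbors. So $C\cup P$ is a solution as soon as the vertices outside $C$ have non-empty and pairwise distinct neighborhoods in $C\cup P$. Their neighborhoods in $C$ are:
\begin{itemize}
 \item $\{b_t\}$ for $a'_t$, and $\{a_t\}$ for $b'_t$;
 \item $\{a_t:t\in\lambda(z)\}$, which has at least two members, for a vertex $z$ of $J$;
 \item $\{a_t:t\in T_\Omega\}\cup\{b_t:t\in T_\Set\}$, which has members of both kinds, for $p$.
\end{itemize}
These sets are non-empty and coincide only for the pairs $v_S,\ov_S$. For such a pair, an element of $P\cap S$ is adjacent to $v_S$ and not to $\ov_S$.

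Conversely, let $D$ be a solution. The vertices $a_t$ and $a'_t$ have the same neighbors, so every other vertex is equidistant from them. By $(\alpha)$, $D$ meets $\{a_t,a'_t\}$, and likewise $\{b_t,b'_t\}$. Let $B_S=\{v_S,\ov_S\}$. These two vertices lie in $X$, and their neighborhoods differ exactly by the elements of $S$. By Proposition~\ref{prop:layered}, every vertex outside $S\cup B_S$ is equidistant from them, so $D$ meets $S\cup B_S$. Lemma~\ref{lem:count} gives $|D|\ge\tau+2|T|$.
\end{proof}

\section{On Choosing Labels to Obtain the Lower Bounds}\label{sec:labels}

\begin{definition}[private labelling]
Each element $u$, and each pair $v_S,\ov_S$, is labelled by two tags used nowhere else. Thus $|T|=2h$.
\end{definition}

\begin{definition}[binary labelling]
Number the elements from $0$ to $|\Omega|-1$. The set $T_\Omega$ has one tag for each of the $\lceil\log_2|\Omega|\rceil$ binary positions, and two extra tags. The label of an element consists of the two extra tags and the positions at which its number has a $1$. The pairs $v_S,\ov_S$ are labelled from $T_\Set$ in the same way. Thus $|T|\le 2\log_2h+6$.
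\end{definition}

\begin{proposition}\label{prop:planar}
For a planar instance with the private labelling, $G_r$ and $G^*-p$ are planar.
\end{proposition}
\begin{proof}
Each graph arises from the incidence graph by gluing a separate piece at each vertex. Gluing planar graphs at a single vertex preserves planarity, so it suffices to check the pieces. The piece at an element is isomorphic to a subgraph of the piece at a vertex $v_S$. Consider the latter, with $\lambda(v_S)=\{t_1,t_2\}$.

In $G_r$, it is obtained from the cycle $v_S^1\,t_1\,\ov_S^1\,t_2$ by successively gluing cycles and paths at single vertices. In $G^*-p$, it contains a $K_{2,4}$ between $v_S,\ov_S$ and $a_{t_1},a'_{t_1},a_{t_2},a'_{t_2}$. Draw this $K_{2,4}$ with the last four vertices in this order around $v_S$. For $t\in\{t_1,t_2\}$, the vertices $a_t$ and $a'_t$ then share a face, in which we place $b_t$ and $b'_t$.
\end{proof}

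\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Pi$ be $(f,r)$-DIS. Put $G=G_r$ and $\kappa=2r+2$ in the local case, and $G=G^*$ and $\kappa=2$ in the $1$-layered case. By Theorems~\ref{thm:local} and~\ref{thm:layered}, with either labelling the map
\[(\Omega,\Set,k)\longmapsto(G,\;k+\kappa|T|)\]
is a polynomial-time reduction from \HS{} to $\Pi$. By Propositions~\ref{prop:local} and~\ref{prop:layered}, $G$ is bipartite and has $n=\Oh(h)$ vertices.

Take the private labelling. By Proposition~\ref{prop:planar}, planar instances are mapped into $\mathcal G$. Composing with Theorem~\ref{thm:hs}(a) and (b) gives the reductions claimed in (a) and (b). Through them, the algorithms named in these items would solve \SAT{} in time $2^{o(s)}$, contrary to ETH, or in time $2^{\Oh(s^{1-\varepsilon})}$, contrary to SH.

Take the binary labelling. An algorithm as in (c) would then solve \HS{} in time $2^{\Oh(k+\log h)}h^{\Oh(1)}=2^{\Oh(k)}h^{\Oh(1)}$. By Theorem~\ref{thm:hs}(c), this implies $\FPT=\Wtwo$.
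\end{proof}

\section{Conclusion}

The lower bounds of \cite{BIT} follow from two exact formulas, Theorems~\ref{thm:local} and~\ref{thm:layered}. Neither the graphs nor their optima depend on the identifying function: all $r$-local problems agree on $G_r$, and all $1$-layered problems agree on $G^*$. The apex is our only means of controlling long distances in $G^*$, so the argument does not tell whether every $1$-layered problem remains hard on bipartite planar graphs.

\begin{thebibliography}{99}

\bibitem{ACHL} D.~Auger, I.~Charon, O.~Hudry and A.~Lobstein. Complexity results for identifying codes in planar graphs. \emph{Int. Trans. Oper. Res.} 17, 2010.

\bibitem{BIT} F.~Barbero, L.~Isenmann and J.~Thiebaut. On the Distance Identifying Set meta-problem and applications to the complexity of identifying problems on graphs. \emph{IPEC 2018}, LIPIcs 115, 10:1--10:14. arXiv:1810.03868.

\bibitem{CFMT} D.~Chakraborty, F.~Foucaud, D.~Majumdar and P.~Tale. Tight (double) exponential bounds for identification problems: Locating-Dominating Set and Test Cover. \emph{ISAAC 2024}. arXiv:2402.08346.

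\bibitem{CHL03} I.~Charon, O.~Hudry and A.~Lobstein. Minimizing the size of an identifying or locating-dominating code in a graph is NP-hard. \emph{Theoret. Comput. Sci.} 290:2109--2120, 2003.

\bibitem{CHL07} I.~Charon, O.~Hudry and A.~Lobstein. Extremal cardinalities for identifying and locating-dominating codes in graphs. \emph{Discrete Math.} 307, 2007.

\bibitem{Cygan} M.~Cygan, F.~V. Fomin, {\L}.~Kowalik, D.~Lokshtanov, D.~Marx, M.~Pilipczuk, M.~Pilipczuk and S.~Saurabh. \emph{Parameterized Algorithms}. Springer, 2015.

\bibitem{DF} R.~G. Downey and M.~R. Fellows. \emph{Parameterized Complexity}. Springer, 1999.

\bibitem{FGK} F.~Foucaud, E.~Galby, L.~Khazaliya, S.~Li, F.~Mc~Inerney, R.~Sharma and P.~Tale. Problems in NP can admit double-exponential lower bounds when parameterized by treewidth or vertex cover. arXiv:2307.08149.

\bibitem{FL} F.~Foucaud and T.~Lehtil\"a. Revisiting and improving upper bounds for identifying codes. arXiv:2204.05250.

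\bibitem{GJ} M.~R. Garey and D.~S. Johnson. \emph{Computers and Intractability}. Freeman, 1979.

\bibitem{GRRW} G.~Gutin, M.~S. Ramanujan, F.~Reidl and M.~Wahlstr\"om. Alternative parameterizations of Metric Dimension. arXiv:1804.10670.

\bibitem{HM} F.~Harary and R.~A. Melter. On the metric dimension of a graph. \emph{Ars Combin.} 2:191--195, 1976.

\bibitem{HN} S.~Hartung and A.~Nichterlein. On the parameterized and approximation hardness of Metric Dimension. \emph{CCC 2013}, 266--276.

\bibitem{IPZ} R.~Impagliazzo, R.~Paturi and F.~Zane. Which problems have strongly exponential complexity? \emph{J. Comput. Syst. Sci.} 63:512--530, 2001.

\bibitem{KCL} M.~G. Karpovsky, K.~Chakrabarty and L.~B. Levitin. On a new class of codes for identifying vertices in graphs. \emph{IEEE Trans. Inform. Theory} 44:599--611, 1998.

\bibitem{Lichtenstein} D.~Lichtenstein. Planar formulae and their uses. \emph{SIAM J. Comput.} 11:329--343, 1982.

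\bibitem{MIT} MIT Hardness Group, J.~Brunner, E.~D. Demaine, F.~Frei, T.~Gomez, M.~Hecher, J.~Li and J.~Lynch. ETH is dead, long live SH. arXiv:2611.02650, 2026.

\bibitem{Slater75} P.~J. Slater. Leaves of trees. \emph{Congr. Numer.} 14:549--559, 1975.

\bibitem{Slater87} P.~J. Slater. Domination and location in acyclic graphs. \emph{Networks} 17:55--64, 1987.

\bibitem{SH} R.~E. Stearns and H.~B. Hunt III. Power indices and easier hard problems. \emph{Math. Systems Theory} 23:209--225, 1990.

\end{thebibliography}

\end{document}
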